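# Minimax Rates for Finite-Feature Bayesian Quadrature without Saturation or Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhu and Li recently analyzed Bayesian quadrature with a low-rank kernel built from eigenfunctions of a differential operator. Their noiseless rates saturate at the kernel smoothness for Matérn weights, and they lose logarithmic factors for Gaussian weights and for random designs. We remove all three losses. With $n$ observations of noise variance $\sigma^2$ and a number of features proportional to $n$, the same estimator has worst-case squared error of order $n^{-2s/d}+\sigma^2/n$ on $H^s(\Omega)$. This is the minimax rate. The result covers every $s>d/2$, both families of weights, quasi-uniform and i.i.d. designs, and Lipschitz domains. The tuning does not require knowledge of $s$. For i.i.d. designs, the number of features is selected from the design by an explicit rule. The main tool is a one-sided sampling inequality that needs only constant oversampling.

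## 1 Introduction

Bayesian quadrature [1] estimates
$$I(f)=\int_\Omega f\,d\mathbb P,\qquad \Omega\subset\mathbb R^d,$$
by its posterior mean under a Gaussian process prior. It requires an $n\times n$ linear solve and the integrals of the kernel. Zhu and Li [2] reduce both costs with the working kernel
$$\widehat k_m(x,x')=\sum_{j\le m}w_j\phi_j(x)\phi_j(x'),$$
where the $\phi_j$ are eigenfunctions of a second-order operator on a domain larger than $\Omega$. The weights $w_j$ follow a Matérn profile of Sobolev order $\tau$ or a Gaussian profile.

Their noiseless bound is minimax optimal in one case: Matérn weights, a quasi-uniform design, and $s\le\tau$. This leaves three questions.

- Can the estimator exploit smoothness beyond $\tau$?
- Are the logarithmic factors for Gaussian weights and random designs necessary?
- Can the optimal rate be attained without knowing $s$?

### 1.1 Main results and contributions

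Our first contribution is an error bound for general positive weights that is valid up to a number of features proportional to $n$ (Theorem 1). It gives the minimax rate for quasi-uniform designs, with no saturation and no logarithm.

Our second contribution is the same rate for i.i.d. designs (Theorem 2). All observations are used and the formula for the estimator is unchanged. The number of features is chosen by minimizing a criterion that does not involve the function values. Table 1 compares the rates.

**Table 1.** Worst-case squared error on $H^s(\Omega)$ without noise, for Laplacian or Legendre features. The random-design bounds hold with high probability. Noise adds $\sigma^2/n$ to the last column.

| Weights | Design | Zhu and Li [2] | This paper |
|---|---|---|---|
| Matérn | Fixed | $n^{-2\min\{s,\tau\}/d}$ | $n^{-2s/d}$ |
| Matérn | Random | $(\log n/n)^{2\min\{s,\tau\}/d}$ | $n^{-2s/d}$ |
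| Gaussian | Fixed | $n^{-2s/d}(\log n)^{2s}$ | $n^{-2s/d}$ |
| Gaussian | Random | $n^{-2s/d}(\log n)^{2s+2s/d}$ | $n^{-2s/d}$ |

Our third contribution is adaptation. One explicit tuning is optimal for all $s$ below any given threshold, and Matérn weights of slowly growing order are optimal for every $s$. The method also gives the minimax rate for the exact Gaussian kernel on quasi-uniform designs.

### 1.2 Related work and comparison

The estimator is that of [2], whose Fourier features go back to Solin and Särkkä [3]. Exact Matérn quadrature under misspecified smoothness is analyzed in [4] and surveyed in [5]. Recent high-probability bounds for independent nodes in [6] retain a logarithmic factor.

Krieg and Sonnleitner [7] proved that i.i.d. points can attain the optimal Sobolev integration rate. They use moving least squares on a covering adapted to the holes of the design, and their result also applies to exact kernel quadrature of matched smoothness. They ask for comparable bounds for existing algorithms. What is new here is that the rate is attained by a global, low-rank, unweighted ridge fit whose kernel does not match the integrand.

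The usual analysis of such fits bounds the $L^2$ norm of a function by its empirical norm. For random points this costs logarithmic oversampling [8, 9], and holes in the design obstruct such inequalities for band-limited functions [10]. Bases restricted from a larger domain bring a second logarithm. For polynomial frames in one dimension, Adcock and Shadrin [11] use oversampling of order $\log(1/\varepsilon)$ at regularization level $\varepsilon$; see also [12]. We control only the $L^{3/2}$ norm, which suffices for integration and tolerates both the holes and a thin boundary layer.

Several ingredients of the proof are classical. We combine Remez and Bernstein estimates in the manner of Kovrijkine [13], a discrete Remez argument of the kind introduced by Yomdin [14], and a maximal function of Peetre type [15]. General operators are handled with wave packets [16]. The proof of Theorem 2 uses a cutoff energy comparison and averages over a monotone parameter, in the spirit of Struwe's monotonicity trick [17].

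We write $\lesssim$ for inequality up to a constant. The constant may depend on the objects fixed in Section 3.1, on $s$, and on the exponent $A$ below. It does not depend on $n$, $m$, $\eta$, $\sigma$, or the exponent $q$ below. The symbol $O(t^{-\infty})$ denotes a quantity bounded by $C_Nt^{-N}$ for every $N$. A *cell of side $h$* is a half-open cube of the grid $h\mathbb Z^d$.

Section 2 recalls the estimator and Section 3 states the main theorems. Sections 4–6 give tuning rules, lower bounds, and the exact Gaussian case. Section 7 discusses limitations. Proofs are in the appendices.

## 2 Finite-feature quadrature

Let $(\lambda_j,\phi_j)$ be the real orthonormal eigenpairs, in nondecreasing order, of an operator $\mathcal T$ on $L^2(D)$, where $\Omega\Subset D$. Put
$$\omega_j=(1+\lambda_j)^{1/2},\qquad m(t)=\#\{j:\omega_j\le t\},\qquad V_m=\operatorname{span}\{\phi_1,\dots,\phi_m\}.$$

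We observe $y_i=f(x_i)+\epsilon_i$ for $i\le n$. Let $\Phi=(\phi_j(x_i))\in\mathbb R^{n\times m}$, $W=\operatorname{diag}(w_1,\dots,w_m)$ with $w_j>0$, and $\mathbf b=(I(\phi_j))_{j\le m}$. With a nugget $\eta>0$, the estimator of [2] is
$$\widehat I_m(f)=\sum_{i=1}^n\beta_{m,i}\,y_i,\qquad \beta_m=\Phi(\Phi^\top\Phi+\eta W^{-1})^{-1}\mathbf b. \tag{1}$$
The Matérn and Gaussian weights are, respectively,
$$w_j=(2\nu/\ell^2+\lambda_j)^{-\tau}\quad(\tau=\nu+d/2),\qquad\qquad w_j=\ell^de^{-\ell^2\lambda_j/2}.$$
The weights and the nugget enter (1) only through the penalties
$$\rho_j=\frac{\eta}{nw_j}.$$

## 3 Convergence analysis for quadrature

For $s>d/2$, let $H^s(\Omega)$ be the space of restrictions of functions in $H^s(\mathbb R^d)$. As in [2], we study
$$\mathcal Q_n=\sup_{\|f\|_{H^s(\Omega)}\le1}\mathbb E_\epsilon\big[(I(f)-\widehat I_m(f))^2\mid x_1,\dots,x_n\big].$$

### 3.1 Assumptions

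**Assumption 1.** The set $\Omega$ is a bounded Lipschitz domain, and $\Omega\Subset D$ with $D$ bounded and open. The operator $\mathcal T$ is nonnegative and self-adjoint with compact resolvent. Its domain contains $C_c^\infty(D)$, on which
$$\mathcal T=-\sum_{i,j}\partial_i(a_{ij}\partial_j)+V.$$
The coefficients are real and belong to $C^\infty(D)$, and the matrix $a(x)$ is symmetric positive definite for each $x\in D$.

**Assumption 2.** The measure $\mathbb P$ has a bounded density $p$. Given the design, the errors $\epsilon_i$ are centered and uncorrelated with variance $\sigma^2\ge0$.

**Assumption 3.** The design satisfies one of the following conditions.

- **(F)** Every point of $\Omega$ is within $C_0n^{-1/d}$ of the design, and the design points are at least $C_0^{-1}n^{-1/d}$ apart.
- **(R)** The points are i.i.d. with a density on $\Omega$ that is bounded above and bounded away from zero. This density may differ from $p$.

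Assumption 1 allows degeneracy at $\partial D$ and covers all the examples of [2]. Its coefficients are smoother than in the general theorems of [2], but we need no hypothesis on the size, derivatives, or counting function of the eigenfunctions. Condition (F) is quasi-uniformity.

### 3.2 A prescribed number of features

Fix $A\ge1$ and an integer $q\ge0$. The only lower bound that we need on the nugget is
$$\rho_j\ge n^{-A}\big(\omega_jn^{-1/d}\big)^{2q}. \tag{2}$$
The case $q=0$ suffices for everything except Proposition 2.

**Theorem 1.** *Suppose Assumptions 1–3 hold. There are $c=c(A)\in(0,1]$ and $n_0=n_0(A,q)$, both independent of $s$, with the following property. Let $n\ge n_0$ and $\omega_m\le cn^{1/d}$, and let (2) hold for $j\le m$. Then, for all $s>d/2$,*
$$\mathcal Q_n\lesssim \Xi\,\omega_m^{-2s}+\max_{j\le m}\rho_j\omega_j^{-2s}+\frac{\sigma^2}{n}.$$
*Under (F), $\Xi=1$. Under (R), $\Xi=1+\omega_m^d(\log n)/n$, and the bounds hold simultaneously in $s$ with probability at least $1-n^{-A}$.*

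The three terms come from truncation, regularization, and noise. Since $A$ is arbitrary, the second term can be made negligible for any weights of polynomially bounded range. This is what removes saturation. The price is a smaller constant $c$.

### 3.3 Random designs with a selected number of features

The factor $\Xi$ arises from cells that contain unusually many points. We avoid it by choosing $m$ so that little quadrature weight falls in such cells.

For a cell $Q$ of side $1/t$, let $N_Q$ be the number of design points in $Q$. Define
$$\Gamma_m(t)=t^d\sum_QN_Q\sum_{x_i\in Q}\beta_{m,i}^2,\qquad \widehat m\in\operatorname*{arg\,min}_{m(t/4)\le m\le m(t)}\Gamma_m(t). \tag{3}$$

**Theorem 2.** *Suppose Assumptions 1, 2 and 3(R) hold. The constants $c$ and $n_0$ of Theorem 1 can be chosen so that the following is also true. Let $n\ge n_0$ and $(n/\log n)^{1/d}\le t\le cn^{1/d}$. Suppose that (2) and $\rho_j\le n^{-1/2}$ hold for $j\le m(t)$. Then, with probability at least $1-n^{-A}$, the estimator (1) with $m=\widehat m$ satisfies, for all $s>d/2$,*
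$$\mathcal Q_n\lesssim t^{-2s}+\max_{j\le m(t)}\rho_j\omega_j^{-2s}+\frac{\sigma^2}{n}.$$

The selection does not increase the order of the cost. Let $M=m(t)$, and let $LL^\top$ be the Cholesky factorization of $\Phi^\top\Phi+\eta W^{-1}$ with $M$ features. Then
$$\beta_m=\sum_{j\le m}(L^{-1}\mathbf b)_j\,(\Phi L^{-\top})_{\cdot j}\qquad(m\le M).$$
Thus all candidates are obtained in $O(nM^2+M^3)$ operations.

**Remark 1.** An alternative is to keep only one point from each occupied cell of side $n^{-1/d}$. For this thinned design, Theorem 1 holds under (R) with $\Xi=1$ for every admissible $m$. The penalties $\rho_j$ are still defined with the original $n$.

## 4 Examples and tuning rules

Let $D=(-L,L)^d$. Take for $\mathcal T$ either the Laplacian with Dirichlet, Neumann or periodic conditions, or the Legendre operator $-\sum_j\partial_j[(1-x_j^2/L^2)\partial_j]$. Each satisfies Assumption 1 and has $\omega_m\asymp m^{1/d}$ [2, Proposition 1].

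Given a feature budget $M$, put $t=\omega_M/2$. Use $m=\widehat m$ from (3) if the design is random and $t^d>n/\log n$, and use $m=M$ otherwise. In both cases $m\le M$.

**Proposition 1.** *Suppose Assumptions 1–3 hold with one of these operators, and fix $\bar s>d/2$. Use either*

- *Matérn weights with any fixed $\nu$ and $\ell$, and $\eta=n^{-\alpha}$ for a fixed $\alpha\ge2\max\{\tau,\bar s\}/d$; or*
- *Gaussian weights with $\ell\le n^{-1/d}\sqrt{\log n}$, and $\eta=\ell^dn^{-\alpha}$ for a fixed $\alpha\ge2\bar s/d$.*

*There is $c'>0$ such that, for large $n$ and every $M\le c'n$,*
$$\mathcal Q_n\lesssim M^{-2s/d}+\sigma^2/n \tag{4}$$
*for all $s\in(d/2,\bar s]$. Under (R), this holds with probability at least $1-1/n$.*

The choice $M=\lfloor c'n\rfloor$ gives Table 1. The threshold $\bar s$ can be removed because the constant $c$ in Theorem 1 does not depend on $q$.

**Proposition 2.** *In the same setting, there are $c'>0$ and integers $\tau_n\to\infty$, independent of $s$ and $\sigma$, with the following property. Use the Matérn weights $w_j=(1+\lambda_j)^{-\tau_n}$, the nugget $\eta=n^{-2\tau_n/d}$, and $M=\lfloor c'n\rfloor$. Then, for every $s>d/2$ and all large $n$,*
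$$\mathcal Q_n\lesssim n^{-2s/d}+\sigma^2/n.$$
*Under (R), this holds with probability at least $1-1/n$.*

## 5 Lower bounds

The following bound is classical (see [18] for the noiseless part). We include its short proof for completeness.

**Proposition 3.** *Under Assumption 2, every linear rule with $n$ nodes satisfies $\mathcal Q_n\gtrsim n^{-2s/d}+\min\{1,\sigma^2/n\}$.*

Hence the rates in Table 1 cannot be improved, and neither can the noise term when $\sigma^2\le n$. For fixed designs on a cube, the term $M^{-2s/d}$ in (4) is also necessary if the bound is to hold uniformly over densities bounded above and below [2, Proposition 3].

## 6 A consequence for the exact Gaussian kernel

The argument does not depend on the kernel having finite rank. Let $G_\ell(x,x')=\exp(-|x-x'|^2/(2\ell^2))$. Exact Bayesian quadrature uses the weights $(\mathbf G+\eta I)^{-1}\boldsymbol\mu$, where $\mathbf G=(G_\ell(x_i,x_j))$ and $\mu_i=I(G_\ell(x_i,\cdot))$.

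**Proposition 4.** *Let $\Omega$ be a bounded Lipschitz domain, suppose Assumptions 2 and 3(F) hold, and fix $\bar s>d/2$. There is a constant $C$ such that the choice*
$$\ell=Cn^{-1/d}\sqrt{\log n},\qquad \eta=(2\pi)^{d/2}\ell^dn^{-2\bar s/d}$$
*gives $\mathcal Q_n\lesssim n^{-2s/d}+\sigma^2/n$ for all $s\in(d/2,\bar s]$ and large $n$.*

## 7 Discussion

Finite-feature Bayesian quadrature attains the minimax Sobolev rate in every noiseless regime considered in [2], and its bound is uniform in the noise level.

One refinement remains open. For an unthinned i.i.d. design and a number of features $m\asymp n$ fixed in advance, Theorem 1 leaves one factor of $\log n$. This already improves on [2], where the exponent is at least $2s/d>1$. We have not proved that this factor can be removed for every such $m$.

We have also made no attempt to optimize the constants, and the sequence $\tau_n$ in Proposition 2 is not explicit. The nuggets are polynomially small and the analysis assumes exact arithmetic.

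## Appendix A. Spectral estimates

Fix an open set $D'$ with $\Omega\Subset D'\Subset D$, and a function $\chi\in C_c^\infty(D')$ equal to $1$ on $\Omega$. Let $\Pi_m$ be the orthogonal projection onto $V_m$. For $v=\sum_jv_j\phi_j$, put $\|v\|_{[r]}^2=\sum_j\omega_j^{2r}v_j^2$. For every $r\ge0$,
$$\|\chi F\|_{[r]}\le C_r\|F\|_{H^r(\mathbb R^d)},\qquad \|\chi v\|_{H^r(\mathbb R^d)}\le C_r\|v\|_{[r]}. \tag{5}$$
For even integers $r$, the first inequality follows by applying powers of $1+\mathcal T$, and the second is interior elliptic regularity. Interpolation gives all other $r$.

Let $PW_\Lambda$ be the space of real functions in $L^2(\mathbb R^d)$ whose Fourier transform is supported in $\{|\xi|\le\Lambda\}$. Write $e_\xi(x)=e^{i\xi\cdot x}$ and $|\xi|_y=(\xi^\top a(y)\xi)^{1/2}$. Then $|\xi|_y\asymp|\xi|$ uniformly for $y\in D'$.

A *bump of scale $\mu$ at $y\in D'$* is a function $B\in C_c^\infty(D')$ that is supported within distance $C\mu^{-1/2}$ of $y$ and satisfies $|\partial^\alpha B|\le C_\alpha\mu^{|\alpha|/2}$ for all $\alpha$.

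Fix a real $b_0\in C_c^\infty(\mathbb R^d)$ with $\sum_{z\in\mathbb Z^d}b_0(x-z)^2=1$. Let $\chi_t$ be the sum of those functions $b_0(\sqrt t\,x-z)^2$ that are supported in $\Omega$. Then $0\le\chi_t\le1$. Since $\Omega$ is Lipschitz, $\chi_t=1$ outside a subset of $\Omega$ of volume $O(t^{-1/2})$.

**Lemma 1.** *There are constants $C_1,C_2\ge1$ such that the following hold for large $\mu$ and $t$.*

*(a) If $B$ is a bump of scale $\mu$ at $y$ and $|\xi|\lesssim\mu$, then for every $N$,*
$$\sum_{j:\ |\omega_j-|\xi|_y|\ge\mu^{7/8}}\omega_j^{2N}|\langle Be_\xi,\phi_j\rangle|^2=O(\mu^{-\infty}).$$

*(b) If $v\in V_{m(t)}$ and $B\in C_c^\infty(D')$ satisfies $|\partial^\alpha B|\le C_\alpha t^{|\alpha|/2}$, then $|\widehat{Bv}(\xi)|=O(|\xi|^{-\infty})\|v\|_{[0]}$ for $|\xi|\ge C_1t$.*

*(c) Let $t'\le t$, $t^{-1/8}\le\delta\le1$, $v\in V_{m(t')}$, and $\varphi\in PW_{\delta t}$ with $\|\varphi\|_{L^1}\lesssim1$. Then $g=(1-\varphi)\chi_tv$ satisfies*
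$$\|g-\Pi_{m(t'+C_2\delta t)}g\|_{L^\infty(\Omega)}=O(t^{-\infty})\|v\|_{[0]}.$$

*Proof.* (a) Direct differentiation gives
$$(1+\mathcal T-|\xi|_y^2)(Be_\xi)=e_\xi\Big[\xi^\top(a-a(y))\xi\,B-2i\xi^\top a\nabla B-i(\xi\cdot\operatorname{div}a)B+(1+\mathcal T)B\Big].$$
The bracket is $\mu^{3/2}$ times another bump of scale $\mu$ at $y$. By iteration,
$$\|(1+\mathcal T-|\xi|_y^2)^k(Be_\xi)\|_{L^2}\le C_k\mu^{3k/2}.$$
For the indices in the sum, $|\omega_j^2-|\xi|_y^2|\ge\max\{\mu^{7/4},\omega_j\}$. Taking $k=N+l$ therefore bounds the sum by $C_{N,l}\,\mu^{3N-l/2}$, and $l$ is arbitrary.

(b) Put $\mu=|\xi|$. Split $B$ into $O(\mu^{d/2})$ bumps $B\,b_0(\sqrt\mu\,x-z)^2$ of scale $\mu$. If $C_1$ is large, then $|\xi|_y-t\ge\mu^{7/8}$ for all $y\in D'$. Apply (a) and the Cauchy–Schwarz inequality to each bump.

(c) The function $g$ is a sum of $O(t^{d/2})$ terms $(1-\varphi)B\cdot Bv$, where $B$ is a bump of scale $t$ at some $y$ and is supported in $\Omega$. By (a) and (b),
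$$|\widehat{Bv}(\xi)|=O((t+|\xi|)^{-\infty})\|v\|_{[0]}\qquad\text{if }|\xi|_y\ge t'+t^{7/8}.$$
Delete these frequencies from the Fourier inversion formula for $Bv$. The derivatives of $(1-\varphi)B$ are polynomially bounded in $t$. Hence the term changes by a function supported in $\Omega$ whose derivatives are all $O(t^{-\infty})\|v\|_{[0]}$.

Now expand $\varphi$ by Fourier inversion too. What remains is an integral of functions $Be_\zeta$ with $|\zeta|_y\le t'+t^{7/8}+C\delta t$, against a measure of total variation $O(t^{2d})\|v\|_{[0]}$. By (a), the component of each $Be_\zeta$ with $\omega_j>t'+2t^{7/8}+C\delta t$ has $[N]$-norm $O(t^{-\infty})$. Since $t^{7/8}\le\delta t$, the claim follows from (5) and Sobolev embedding. ∎

## Appendix B. A sampling inequality with constant oversampling

Write $\langle u,v\rangle_n=n^{-1}\sum_iu(x_i)v(x_i)$, with seminorm $\|\cdot\|_n$.

**Lemma 2.** *Suppose Assumption 3 holds, and let $A\ge1$. There is $c_0=c_0(A)\in(0,1]$ such that the following holds with $\Lambda=c_0n^{1/d}$. For each integer $q\ge0$ and all $n\ge n_0(A,q)$, every $v\in PW_\Lambda$ satisfies*
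$$\|v\|_{L^{3/2}(\Omega)}+n^{-1/(12d)}\|v\|_{L^2(\Omega)}\lesssim\|v\|_n+n^{-A-q/d}\|v\|_{H^q(\mathbb R^d)}.$$
*Under (R), this holds for all $v$ on an event of probability at least $1-n^{-A-1}$.*

We use two published results.

- **Brudnyi and Ganzburg [19].** Let $U\subset\mathbb R^d$ be a convex body and let $E\subset U$ be measurable with $|E|\ge(1-\varepsilon)|U|$. Every polynomial $P$ of degree at most $k$ satisfies
$$\sup_U|P|\le T_k\Big(\frac{1+\varepsilon^{1/d}}{1-\varepsilon^{1/d}}\Big)\sup_E|P|,$$
where $T_k$ is the Chebyshev polynomial. The factor is at most $\big((1+\varepsilon^{1/(2d)})/(1-\varepsilon^{1/(2d)})\big)^k$.
- **Wongkew [20].** Let $Z$ be the zero set of a nonzero real polynomial of degree at most $k$, and let $k\varrho\le R$. The points of a ball of radius $R$ that lie within distance $\varrho$ of $Z$ have volume at most $C_dk\varrho R^{d-1}$.

*Proof.* Put $\vartheta=1/(13dA)$. We first choose a small $\gamma>0$ and then a large $K$ with $K^{1/d}$ an integer. Set
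$$h=(K/n)^{1/d},\qquad r_k=kh/\gamma,\qquad \Lambda=e^{-5}\gamma/h.$$

In this proof, cells have side $h$. A cell is *vacant* if it is contained in $\Omega$ and contains no design point. Let $Q$ be a cell that meets $\Omega$, with center $z_Q$, and let $k\ge1$. Call $(Q,k)$ *bad* if more than $\gamma(k/\gamma)^d$ vacant cells meet the ball of radius $2r_k$ about $z_Q$. Let $k_Q$ be the least $k$ for which $(Q,k)$ is not bad.

**Step 1: a discrete Remez inequality.** A Lipschitz domain satisfies an interior cone condition. Thus there is $r_0>0$ such that, for $r\le r_0$, each $y\in\Omega$ is the vertex of a convex cone $U\subset\Omega$ of radius $r$ and fixed aperture.

Let $(Q,k)$ not be bad, let $r_k\le r_0$, and let $y\in Q\cap\Omega$. We claim that every real polynomial $P$ of degree at most $k$ satisfies
$$|P(y)|\le e^{\vartheta k}\max_{|x_i-y|\le r_k}|P(x_i)|. \tag{6}$$

Take the cone $U$ of radius $r_k$ and a number $\alpha$ larger than this maximum, with $P^2\not\equiv\alpha^2$. A point of $U$ at which $|P|\ge\alpha$ lies in a cell of one of three types:

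- The cell is not contained in $U$. Such points have volume at most $Chr_k^{d-1}\le C\gamma r_k^d$.
- The cell is vacant. Such points have volume at most $\gamma r_k^d$.
- The cell is contained in $U$ and holds a design point. It then meets $\{P^2=\alpha^2\}$. By Wongkew's bound, such points have volume at most $Ckhr_k^{d-1}=C\gamma r_k^d$.

So $|P|<\alpha$ on all but a fraction $C\gamma$ of $U$. The Brudnyi–Ganzburg inequality gives (6) once $\gamma$ is small enough in terms of $\vartheta$. We fix such a $\gamma$.

**Step 2: holes in the design.** Let $k_*=\lceil(\log n)/50\rceil$ and $k_n=\lceil A\log n\rceil$. We show that, with the stated probability,
$$\text{no }(Q,k_*)\text{ or }(Q,k_n)\text{ is bad},\qquad h^d\sum_Qe^{12k_Q}\lesssim1. \tag{7}$$

Under (F), no cell is vacant when $K$ is large, so (7) holds.

Under (R), let $p_0>0$ be a lower bound for the design density. Any $j$ given cells are all vacant with probability at most $e^{-jKp_0}$. A union bound over subsets of the cells that meet the ball gives
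$$\Pr\{(Q,k)\text{ is bad}\}\le\exp\{(C-\gamma Kp_0)(k/\gamma)^d\}\le e^{-50(A+3)k}$$
for large $K$. There are $O(n)$ cells, so the first part of (7) fails with probability $O(n^{-A-2})$.

When that part holds, the sum in (7) is at most $C+Z$, where
$$Z=h^d\sum_Q\sum_{k<k_*}e^{12(k+1)}\mathbf 1\{(Q,k)\text{ is bad}\},\qquad \mathbb EZ\lesssim1.$$
Moving one design point changes the vacancy of at most two cells. It therefore changes $Z$ by at most $Cn^{-1}k_*^{d+1}e^{12k_*}\lesssim n^{-3/4}$. By McDiarmid's inequality, $Z\le\mathbb EZ+1$ except with probability $\exp(-\sqrt n/C)$. This proves (7), which we now assume.

**Step 3: the $L^2$ bound.** Let $y\in\Omega$ and $k=k_n$, with $n$ so large that $k\ge q$. Let $P$ be the Taylor polynomial of $v$ at $y$ of degree $k$.

By Fourier inversion, directional derivatives of $v$ of order $k+1$ are bounded by $C\Lambda^{k+1-q+d/2}\|v\|_{H^q}$. Also $(\Lambda r_k)^{k+1}/(k+1)!\le e^{-4k}$. Hence, within distance $r_k$ of $y$,
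$$|v-P|\le Ce^{-4k}\Lambda^{d/2-q}\|v\|_{H^q}.$$
For $n\ge n_0(A,q)$, inequality (6) gives
$$|v(y)|\le e\,n^{\vartheta A}\max_{|x_i-y|\le r_{k}}|v(x_i)|+n^{-A-q/d}\|v\|_{H^q}.$$

The integral over $y$ of the squared maximum is at most $Cr_k^d\sum_iv(x_i)^2\lesssim(\log n)^d\|v\|_n^2$. Since $\vartheta A<1/(12d)$, the $L^2$ bound of the lemma follows.

Let $\mathcal L$ be the set of points of $\Omega$ within distance $n^{-1/(2d)}$ of $\partial\Omega$. Hölder's inequality gives
$$\|v\|_{L^{3/2}(\mathcal L)}\le|\mathcal L|^{1/6}\|v\|_{L^2(\Omega)}\lesssim n^{-1/(12d)}\|v\|_{L^2(\Omega)}.$$
It remains to bound the $L^{3/2}$ norm on $\Omega\setminus\mathcal L$.

**Step 4: a maximal function.** Define
$$v^*(y)=\sup_{x\in\mathbb R^d}|v(x)|e^{-\sqrt{\Lambda|x-y|}}.$$
For a unit vector $\mathbf e$, the function $F(\zeta)=v(y+\zeta\mathbf e)$ is entire and satisfies $|F(\zeta)|\le C_ve^{\Lambda|\operatorname{Im}\zeta|}$. The function
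$$F(\zeta)\exp\big(i\Lambda\zeta-\sqrt{-2i\Lambda\zeta}\big)$$
is bounded and holomorphic in the upper half-plane, and its modulus on $\mathbb R$ is at most $v^*(y)$. The Phragmén–Lindelöf principle and symmetry give
$$|F(\zeta)|\le v^*(y)\,e^{\Lambda|\zeta|+\sqrt{2\Lambda|\zeta|}}\le v^*(y)\,e^{2\Lambda|\zeta|+1/2}.$$

Apply Cauchy's estimates on the circle $|\zeta|=k/\Lambda=e^5r_k$. They show that the Taylor polynomial of degree $k$ at $y$ differs from $v$ by at most $e^{-3k}v^*(y)$ within distance $r_k$ of $y$.

Take $k=k_Q$ in (6). For $y\in Q\cap\Omega$ we obtain
$$|v(y)|\le e^{k_Q}M_Q+\tfrac12v^*(y),\qquad M_Q=\max_{|x_i-z_Q|\le2r_{k_Q}}|v(x_i)|. \tag{8}$$

**Step 5: absorption.** Let $x\in\Omega\setminus\mathcal L$. In the supremum that defines $v^*(x)$, points outside $\Omega$ contribute at most
$$\|v\|_\infty\exp\big(-\sqrt{\Lambda n^{-1/(2d)}}\big)=O(n^{-\infty})\|v\|_{L^2(\mathbb R^d)}.$$
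For points $y\in\Omega$ we use (8). Subadditivity of the square root gives $v^*(y)e^{-\sqrt{\Lambda|x-y|}}\le v^*(x)$. Since $v^*(x)<\infty$, the last term of (8) can be absorbed:
$$|v(x)|\le v^*(x)\le2\max_Qe^{-\sqrt{\Lambda\operatorname{dist}(x,Q)}}e^{k_Q}M_Q+O(n^{-\infty})\|v\|_{L^2(\mathbb R^d)}.$$

Put $R_Q^2=\sum_i(1+|x_i-z_Q|/h)^{-2d}v(x_i)^2$. Then $M_Q\lesssim k_Q^dR_Q$ and $h^d\sum_QR_Q^2\lesssim\|v\|_n^2$. The integral of the $3/2$-th power of the maximum is therefore at most a constant times
$$h^d\sum_Qe^{3k_Q}R_Q^{3/2}\le\Big(h^d\sum_Qe^{12k_Q}\Big)^{1/4}\Big(h^d\sum_QR_Q^2\Big)^{3/4}\lesssim\|v\|_n^{3/2},$$
by Hölder's inequality and (7). ∎

For $u,v\in V_m$, put
$$\langle u,v\rangle_\rho=\sum_j\rho_ju_jv_j,\qquad \langle u,v\rangle_*=\langle u,v\rangle_n+\langle u,v\rangle_\rho.$$

**Lemma 3.** *Let $c=c_0/C_1$ and $\omega_m\le cn^{1/d}$, and let (2) hold for $j\le m$. For $n\ge n_0(A,q)$, on the event of Lemma 2, every $v\in V_m$ satisfies*
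$$\|v\|_{L^{3/2}(\Omega)}+n^{-1/(12d)}\|v\|_{L^2(\Omega)}\lesssim\|v\|_*.$$

*Proof.* By (2),
$$\|v\|_{[0]}\le\|v\|_{[q]}\le n^{A/2+q/d}\|v\|_\rho. \tag{9}$$
Let $v_0\in PW_\Lambda$ be the Fourier truncation of $\chi v$. Lemma 1(b), with $t=cn^{1/d}$, gives $\|v-v_0\|_{L^\infty(\Omega)}=O(n^{-\infty})\|v\|_{[0]}$. By (5) and (9),
$$n^{-A-q/d}\|v_0\|_{H^q}\le C_qn^{-A/2}\|v\|_\rho.$$
Both quantities are at most $\|v\|_\rho$ for $n\ge n_0(A,q)$. Apply Lemma 2 to $v_0$. ∎

## Appendix C. Proofs of the main theorems

Let $u_m\in V_m$ solve $\langle u_m,v\rangle_*=I(v)$ for all $v\in V_m$. Comparison with (1) shows that $\beta_{m,i}=u_m(x_i)/n$. Define
$$J_m=\|u_m\|_*^2=I(u_m)=\max_{v\in V_m}\{2I(v)-\|v\|_*^2\}. \tag{10}$$
The sequence $J_m$ is nondecreasing. Under the hypotheses of Lemma 3,
$$J_m\le\|p\|_{L^3}\|u_m\|_{L^{3/2}(\Omega)}\lesssim J_m^{1/2},\qquad\text{so}\qquad J_m\lesssim1. \tag{11}$$

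For cells of side $1/t$, put $\kappa_Q=t^dN_Q/n$. Then
$$\Gamma_m(t)=\frac1n\sum_Q\kappa_Q\sum_{x_i\in Q}u_m(x_i)^2.$$

**Lemma 4.** *If $1\le t\le4\omega_{m+1}$, then*
$$\mathcal Q_n\lesssim(1+\Gamma_m(t))\,t^{-2s}+J_m\Big(\max_{j\le m}\rho_j\omega_j^{-2s}+\frac{\sigma^2}{n}\Big).$$

*Proof.* The variance is $\sigma^2\|u_m\|_n^2/n\le\sigma^2J_m/n$.

For the bias, extend $f$ to a function $F$ with $\|F\|_{H^s(\mathbb R^d)}\le2$. Put $g=\Pi_m(\chi F)$ and $r=\chi(\chi F-g)$, so that $f=g+r$ on $\Omega$. By (5),
$$\|g\|_\rho^2\lesssim\max_{j\le m}\rho_j\omega_j^{-2s},\qquad\|r\|_{L^2}\lesssim t^{-s},\qquad\|r\|_{H^s}\lesssim1.$$
The equation for $u_m$ gives
$$I(f)-\langle u_m,f\rangle_n=\langle u_m,g\rangle_\rho+I(r)-\langle u_m,r\rangle_n.$$
The first term is at most $J_m^{1/2}\|g\|_\rho$ in absolute value, and the second is $O(t^{-s})$. For the third, the Cauchy–Schwarz inequality gives
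$$\langle u_m,r\rangle_n^2\le\Gamma_m(t)\,t^{-d}\sum_Q\sup_Qr^2\lesssim\Gamma_m(t)\big(\|r\|_{L^2}^2+t^{-2s}\|r\|_{H^s}^2\big).$$
The last step is the rescaled form of $\sum_Q\sup_Qr^2\lesssim\|r\|_{H^s(\mathbb R^d)}^2$ for unit cells, which holds because $s>d/2$. ∎

**Proof of Theorem 1.** Take $t=\omega_m$ in Lemma 4, and use (11) together with $\Gamma_m(t)\le J_m\max_Q\kappa_Q$.

Under (F), separation gives $\kappa_Q\lesssim1$. Under (R), each $N_Q$ is binomial with mean $O(nt^{-d})$, and $O(n)$ cells meet $\Omega$. Chernoff's inequality gives, with probability at least $1-n^{-A-1}$,
$$\max_Q\kappa_Q\lesssim1+t^d(\log n)/n. \tag{12}$$
This proves the theorem. ∎

**Proof of Remark 1.** Restrict the sum in $\langle\cdot,\cdot\rangle_n$ to the retained points, keeping the factor $1/n$. Since $K^{1/d}$ is an integer, thinning creates no new vacant cell of side $h$. Hence Lemmas 2–4 are unchanged. The thinned design has $\kappa_Q\lesssim1$ whenever $t\le n^{1/d}$. ∎

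**Proof of Theorem 2.** By Lemma 4 and (11), it suffices to find $t'\in[t/4,t/2]$ with $\Gamma_{m(t')}(t)\lesssim1$. We bound the average over $t'$. Write $J(t')=J_{m(t')}$, and let cells have side $1/t$.

**Step 1: crowded cells are rare.** Put $N=2d+6$. Since $nt^{-d}\ge1$, binomial moment bounds give $\mathbb E\kappa_Q^N\lesssim1$. On the event (12), $\max_Q\kappa_Q\le C\log n$.

The variable $t^{-d}\sum_Q\min\{\kappa_Q,C\log n\}^N$ has bounded mean. It changes by $O(n^{-1}\log^{N+1}n)$ when one point is moved. By McDiarmid's inequality it is $O(1)$, except with probability $O(n^{-\infty})$.

Let $S_T$ be the union of the cells with $\kappa_Q\ge T$. With probability at least $1-n^{-A}$, the event of Lemma 2 holds and
$$|S_T|\lesssim T^{-2d-6}\quad(T\ge1),\qquad S_T=\emptyset\quad(T>C\log n).$$

**Step 2: a cutoff.** Let $T_0=(2C_2)^{1/2}$, $T_0\le T\le C\log n$, and $\delta=T^{-2}$. Fix a Schwartz function $\psi\ge0$ in $PW_1$ with $\int\psi=1$. Choose $R$ such that $\int_{|x|\le R}\psi\ge1/2$.

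Let $S^+$ be the $R/(\delta t)$-neighborhood of $S_T$, and define
$$\varphi=\mathbf 1_{S^+}*\big[(\delta t)^d\psi(\delta t\,\cdot)\big].$$
Then $\varphi\in PW_{\delta t}$, $0\le\varphi\le1$, and $\varphi\ge1/2$ on $S_T$. Since $S_T$ is a union of cells,
$$\|\varphi\|_{L^1}=|S^+|\lesssim\delta^{-d}|S_T|\lesssim T^{-6}.$$

**Step 3: energy comparison.** Let $t'\in[t/4,t/2]$ and $u=u_{m(t')}$. Put
$$t''=t'+C_2\delta t\le t,\qquad g=(1-\varphi)\chi_tu,\qquad v=\Pi_{m(t'')}g.$$
Lemma 1(c), (9) and (11) give $\|v-g\|_{L^\infty(\Omega)}\le1/n$ for $n\ge n_0(A,q)$. The function $g$ is supported in $\Omega$ and satisfies $|g|\le|u|$. Hence $\rho_j\le n^{-1/2}$ and Lemma 3 give
$$\|v\|_\rho^2\le n^{-1/2}\|u\|_{L^2(\Omega)}^2\lesssim n^{-1/3}.$$

Use $v$ as a competitor in (10) for $J(t'')$, and use $J(t')\le2I(u)-\|u\|_n^2$. This yields
$$J(t'')-J(t')\ge\|u\|_n^2-\|g\|_n^2-2I(u-g)-Cn^{-1/3}.$$

Define $E_T(t')=n^{-1}\sum_{x_i\in S_T}u(x_i)^2$. Since $|g|\le|u|/2$ on $S_T$, we have $\|u\|_n^2-\|g\|_n^2\ge\frac34E_T(t')$. By Hölder's inequality and Lemma 3,
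$$|I(u-g)|\lesssim\|u\|_{L^{3/2}(\Omega)}\|1-(1-\varphi)\chi_t\|_{L^3(\Omega)}\lesssim(T^{-6}+t^{-1/2})^{1/3}.$$
As $T\le C\log n$, we conclude that
$$E_T(t')\lesssim J(t'+C_2t/T^2)-J(t')+T^{-2}. \tag{13}$$

**Step 4: averaging.** The function $J$ is nonnegative, nondecreasing, and bounded on $[t/4,t]$. For $0\le\Delta\le t/2$, it follows that
$$\int_{t/4}^{t/2}\big[J(t'+\Delta)-J(t')\big]\,dt'\le\Delta J(t)\lesssim\Delta.$$
By (13), the average of $E_T$ over $[t/4,t/2]$ is therefore $O(T^{-2})$.

Grouping cells by the dyadic size of $\kappa_Q$ gives
$$\Gamma_{m(t')}(t)\le T_0J(t')+\sum_{T=T_0,\,2T_0,\,4T_0,\dots}2T\,E_T(t').$$
The average of the right side is at most a constant times $1+\sum_TT^{-1}$, which is bounded. Hence $\Gamma_{\widehat m}(t)\lesssim1$. Finally $\omega_{\widehat m+1}>t/4$, so Lemma 4 applies. ∎

## Appendix D. Proofs of the propositions

**Proof of Proposition 1.** Choose $c'$ so that $M\le c'n$ implies $\omega_M\le cn^{1/d}$, where $c=c(\alpha+2)$. For $j\le M$, the Matérn and Gaussian penalties satisfy, respectively,
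$$\rho_j\asymp n^{-1-\alpha}\omega_j^{2\tau},\qquad\qquad n^{-1-\alpha}\le\rho_j\le n^{-1/2-\alpha}.$$
In both cases, for large $n$, we have $n^{-\alpha-2}\le\rho_j\le n^{-1/2}$ and $\rho_j\omega_j^{-2s}\lesssim n^{-2s/d}$ for $s\le\bar s$.

Apply Theorem 1 or Theorem 2 with $A=\alpha+2$ and $q=0$. Whenever $m=M$ is used, $\Xi\lesssim1$. ∎

**Proof of Proposition 2.** Take $A=1$, and choose $c'$ from $c(1)$ as above. Let $\tau_n$ be the largest integer $q\le n$ with $n_0(1,q)\le n$. Then $\tau_n\to\infty$, and
$$\rho_j=n^{-1}(\omega_jn^{-1/d})^{2\tau_n}.$$
So (2) holds with $q=\tau_n$, and $\rho_j\le n^{-1}$ for $j\le M$. Once $\tau_n\ge s$, we also have $\rho_j\omega_j^{-2s}\le n^{-2s/d}$. Theorems 1 and 2 apply, with constants independent of $q$. ∎

**Proof of Proposition 3.** Take cells of side $h$, where $nh^d\|p\|_\infty=1/2$. The occupied cells have total $\mathbb P$-mass at most $1/2$.

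Fix a smooth function with values in $[0,1]$ that is compactly supported in the open unit cube and equals $1$ on all but a sufficiently small fraction of it. On each unoccupied cell that meets $\Omega$, place a rescaled copy of height $h^s$.

The sum $f$ vanishes at the nodes and has $I(f)\ge h^s/4$. Its $H^j$ norms are $O(h^{s-j})$ for integers $j$, so $\|f\|_{H^s}\lesssim1$ by interpolation. Hence $\mathcal Q_n\gtrsim n^{-2s/d}$.

Next let $\Sigma$ be the sum of the quadrature weights. A constant integrand gives
$$\mathcal Q_n\gtrsim(1-\Sigma)^2+\sigma^2\Sigma^2/n\gtrsim\min\{1,\sigma^2/n\}.\qquad∎$$

**Proof of Proposition 4.** Let $A=1+2\bar s/d$. Take $\Lambda$ from Lemma 2 and set $\ell=\sqrt{2(A+2)\log n}/\Lambda$.

Replace $V_m$ by the reproducing kernel Hilbert space $\mathcal H$ of $G_\ell$ on $\mathbb R^d$, with
$$\|v\|_\rho^2=\frac\eta n\|v\|_{\mathcal H}^2=(2\pi)^{-d}\int\rho(\xi)|\widehat v(\xi)|^2d\xi,\qquad\rho(\xi)=n^{-A}e^{\ell^2|\xi|^2/2}.$$
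The quadrature weights are again $u(x_i)/n$, where $\langle u,v\rangle_*=I(v)$ for all $v\in\mathcal H$.

Let $v_0\in PW_\Lambda$ be the Fourier truncation of $v$. Then $\|v_0\|_{L^2}\le n^{A/2}\|v\|_\rho$, and
$$\|v-v_0\|_\infty^2\lesssim\|v\|_\rho^2\int_{|\xi|>\Lambda}\rho^{-1}\lesssim\Lambda^dn^{-2}\|v\|_\rho^2.$$
Lemma 2 with $q=0$ gives $\|v\|_{L^{3/2}(\Omega)}\lesssim\|v\|_*$. As in (11), it follows that $\|u\|_*\lesssim1$.

Now repeat the proof of Lemma 4 with $t=\Lambda/\sqrt{A+2}\asymp n^{1/d}$. Take $g$ to be the Fourier truncation of $F$ at radius $t$, and $r=F-g$. Then $\|g\|_\rho^2\lesssim n^{1-A}=n^{-2\bar s/d}$, and $\kappa_Q\lesssim1$ by (F). The stated bound follows. ∎
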